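\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ay}{\langle y\rangle}
\newcommand{\ax}{\langle x\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Area-minimizing foliations and sharp drift]{Area-minimizing foliations of asymptotically flat ends without a decay rate, and the sharp drift of free boundary minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21, secondary 53A10, 49Q05}

\begin{document}
\begin{abstract}
Every asymptotically flat end of dimension $n+1\ge4$ is foliated, above and below a slab, by area-minimizing hypersurfaces. No rate of decay is needed, and nothing is assumed about the rest of the manifold. If the end has order $\tau>n-2$ and positive mass, then free boundary minimizers in a coordinate cylinder of radius $R$ escape from the centre of the end to distance at least $cR^{\tau+2-n}$. This holds in all these dimensions, with no sign condition on the scalar curvature. Examples in the Schwarzschild manifold show that the threshold $n-2$ and the exponent are both optimal.
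\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Foliations of general asymptotically flat ends}

Schoen and Yau \cite{SY79} observed that asymptotically flat (AF) manifolds of dimension $4\le n+1\le7$ contain area-minimizing hypersurfaces asymptotic to hyperplanes. He, Shi and Yu proved that these hypersurfaces foliate the end outside a slab, first for $n+1\le7$ in \cite{HSY25} and then in all dimensions in \cite[Theorem 1.1]{HSY26}. Their theorem requires decay of order $\tau>n/2$. To obtain a hypersurface at every height, it also requires bounded geometry. We remove both hypotheses.

Throughout, $n\ge3$ and $(M^{n+1},g)$ is a smooth connected Riemannian manifold without boundary, not necessarily complete. An end $E$, whose closure is identified with $\{x\in\R^{n+1}:|x|\ge\rho\}$, is \emph{AF of order $\tau>0$} if
\[
|g-\delta|+|x||\partial g|+|x|^2|\partial^2g|=O(|x|^{-\tau}).
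\]
It is \emph{AF of order $0$} if the left side merely tends to zero. Write $x=(y,z)\in\R^n\times\R$.

An \emph{area-minimizing boundary} is the boundary $\Sigma=\partial\Omega$ of a Caccioppoli set that minimizes perimeter under compactly supported changes in $M$. Let $\{\Gamma_t\}$ be an increasing family of graphs $z=u_t(y)$. We call $\Sigma$ \emph{asymptotic to $\Gamma_t$} if, for all $t'<t<t''$, the inclusions $\{z<u_{t'}\}\subset\Omega\subset\{z<u_{t''}\}$ hold in $E$ outside a bounded set.

\begin{theorem}\label{thm:fol}
Let $E$ be an AF end of $(M^{n+1},g)$ of order $\tau\in[0,1)\cup(1,n-1)$. If $\tau=0$, the chart is first composed with a suitable map $x\mapsto Q(|x|)x$, where $Q(r)\in SO(n+1)$. Then there are $u_t\in C^\infty(\R^n)$, $t\in\R$, whose graphs $\Gamma_t$ form a $C^1$ foliation of $\R^{n+1}$, and constants $r_0,T,C$ depending only on the end, with the following properties.
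\begin{enumerate}
\item Each $\Gamma_t$ is minimal in $\{|x|>r_0\}$. With $\varrho=1+|y|+|t|$,
\begin{equation}\label{eq:decay}
|u_t-t|+\varrho|Du_t|+\varrho^2|D^2u_t|\le C\varrho^{1-\tau}.
\end{equation}
\item For every $t\in\R$ there is an area-minimizing boundary in $M$ asymptotic to $\Gamma_t$. If $\Sigma$ is any such boundary, then $\Sigma\cap\{|x|>r_0\}$ is the graph of a smooth function $v$ satisfying \eqref{eq:decay}. If $\tau>0$, then moreover $|v-u_t|\le C\varrho^{2-n}$.
\item For $|t|\ge T$, the leaf $\Gamma_t$ is itself an area-minimizing boundary in $M$, and every $\Sigma$ as in {\rm(2)} satisfies $\Sigma\cap\{|x|>r_0\}=\Gamma_t$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item An end of order $\tau$ has every smaller order, so the theorem applies to every AF end.
\item For $\tau>1$ the leaf $\Gamma_t$ is asymptotic to $\{z=t\}$, as in \cite{HSY26}. This can fail for $\tau=1$. In Euclidean space with the chart $(y,z+\log|x|)$, the horizontal planes have logarithmically growing height.
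\item The rotation is needed when $\tau=0$. In Euclidean space with a chart that turns through the angle $\log\log|x|$, hyperplanes can spiral indefinitely.
\item The theorem is false for $n=2$, by \cite[Theorem 1.6]{CCE16}.
\end{itemize}
\end{remark}

\subsection{Free boundary minimizers in coordinate cylinders}

Let $C_R=\{|y|<R\}$ and let $V\subset M\setminus E$ be compact. Following \cite{HSY26}, let $\mathcal F_{R,V}$ be the class of hypersurfaces $\Sigma=\partial\Omega\setminus\partial C_R$, where $\Omega\subset(C_R\cap E)\cup V$ is a Caccioppoli set that contains $C_R\cap\{z\le-a\}$ and misses $\{z\ge a\}$ for some $a$. If $\tau>\frac{n-1}2$ and $R_g\in L^1(E)$, the mass of $E$ is
\[
m=\frac1{2n|S^n|}\lim_{r\to\infty}\int_{|x|=r}(\partial_ag_{ab}-\partial_bg_{aa})\frac{x^b}{r}.
\]

In \cite[Theorem 1.3]{HSY26}, area minimizers in $\mathcal F_{R,V}$ are shown to drift to infinity as $R\to\infty$. The hypotheses there are $n+1\le8$, $\tau>\max\{\frac n2,n-2\}$, $R_g\ge0$ and $m\neq0$. In addition, either all ends are AF, or $R_g>0$ on a region shielding $E$. We obtain a quantitative statement in all dimensions $n+1\ge4$.

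\begin{theorem}\label{thm:drift}
Let $E$ be an AF end of order $\tau\in(n-2,n-1]$ with $R_g\in L^1(E)$ and $m>0$. There are $c,r_0,R_0>0$, depending only on the end, such that for all $R\ge R_0$ and all $V$, every area minimizer $\Sigma$ in $\mathcal F_{R,V}$ satisfies
\begin{equation}\label{eq:drift}
\Sigma\cap\{r_0\le|x|\le cR^{\tau+2-n}\}=\emptyset .
\end{equation}
If $M\setminus E$ is compact and $V=M\setminus E$, then $\Sigma\subset\{|x|>cR^{\tau+2-n}\}$.
\end{theorem}

The bound $\tau\le n-1$ is no restriction, since faster decay forces $m=0$. The positive mass theorem with arbitrary ends states that $m\ge0$ if $M$ is complete and $R_g\ge0$. It is proved in \cite{BHHSZ26} for $n+1\le19$. In all dimensions it follows from Brendle--Wang \cite{BW26} and the density results of \cite{LLU23,Zhu23}; see \cite[Section 1]{Bi26}. We use it only for the following immediate consequence.

\begin{corollary}
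Let $(M^{n+1},g)$ be complete with $R_g\ge0$ and arbitrary ends. If $E$ is an AF end of order $\tau>n-2$ with $R_g\in L^1(E)$ and $m\ne0$, then the conclusion of Theorem \ref{thm:drift} holds.
\end{corollary}

The next result shows that Theorem \ref{thm:drift} is sharp.

\begin{theorem}\label{thm:sharp}
Let $M$ have a Schwarzschild end of mass $m>0$.
\begin{enumerate}
\item For each $\tau\in(0,n-1]$ this end has an AF chart of order $\tau$ with the following property. For all large $R$ and all $V$, minimizers in $\mathcal F_{R,V}$ exist, and each satisfies $|z|\le C\max\{1,R^{\tau+2-n}\}$ on $\Sigma\cap E$.
\item Let $M$ be the two-ended Schwarzschild manifold and let $\tau\in(n-2,n-1)$. There is an AF chart of order $\tau$ in which, for all large $R$ and $V$, minimizers exist and contain the horizon.
\end{enumerate}
\end{theorem}

Every $\Sigma\in\mathcal F_{R,V}$ meets each vertical line in $C_R\cap E$. So (1) shows that the exponent in \eqref{eq:drift} is optimal, and that the drift fails for every $\tau\le n-2$. Part (2) shows that a closed component enclosing the other ends may stay behind. When $M$ has several ends, the conclusion of \cite[Theorem 1.3]{HSY26} must therefore be read modulo such components, as in \eqref{eq:drift}.

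\subsection{Outline of the proofs}

We fill in the end to obtain an almost Euclidean metric on $\R^{n+1}$, and construct all the leaves by a fixed point argument in weighted spaces of the kind used in \cite{Bar86}. The foliation is a calibration. A Hardy inequality, valid because $n\ge3$, turns the calibration deficit into a height bound. This makes the rest of $M$ irrelevant.

The proof in \cite{HSY26} of the drift applies a singular positive mass theorem to limiting hypersurfaces, which is the source of its dimension bound. We instead compare a minimizer with its two translates by $\pm s$ in the $z$-direction. The second difference of the area is approximately $-n|S^n|\,m\,s$ when the minimizer passes near the centre. The errors are controlled by a monotonicity formula for the tilt, modelled on the one for stationary harmonic maps \cite{Pri83}. Infinitesimal translations were used under the same condition $\tau>n-2$ by Eichmair and Koerber \cite{EK23}, for limits of isoperimetric surfaces. Mass formulas involving coordinate hyperplanes appear in \cite{MP21}.

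\subsection{Organization of the paper}
Section 2 proves Theorem \ref{thm:fol}. Section 3 proves Theorems \ref{thm:drift} and \ref{thm:sharp}.

\section{Proof of Theorem \ref{thm:fol}}

We write $B_r\subset\R^{n+1}$ and $D_r\subset\R^n$ for coordinate balls, $\ay=(1+|y|^2)^{1/2}$, and $e_z$ for the vertical unit vector. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$.

Given $\eps>0$, cut off $g-\delta$ inside a large sphere and rescale that sphere to radius $1$. This gives a metric $\hat g=\delta+h$ on $\R^{n+1}$ with
\begin{equation}\label{eq:small}
\hat g=g\ \text{ on }\{|x|\ge1\},\qquad |\partial^kh|\le\eps\ax^{-\tau-k}\quad(k=0,1,2).
\end{equation}
The theorems are unaffected by rescaling. We take $\eps$ small in terms of $n$ and $\tau$. Unless stated otherwise, constants depend only on $n$ and $\tau$.

If $A$ is a Caccioppoli set with Euclidean outer normal $\nu$, its $\hat g$-perimeter in a Borel set $S$ is
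\[
\hat P(A;S)=\int_{\partial^*A\cap S}\mathcal A(x,\nu)\,d\mathcal H^n,\qquad \mathcal A(x,\xi)=(\det\hat g)^{1/2}(\hat g^{ab}\xi_a\xi_b)^{1/2}.
\]
We use two standard facts about a set $\Omega$ minimizing $\hat P$ in $B_r(x)$; see \cite{Mag12,Sim83}.
\begin{itemize}
\item[(D)] If $x\in\partial\Omega$, then $\Omega$ and its complement each occupy volume at least $cr^{n+1}$ in $B_r(x)$.
\item[(R)] After scaling to $r=1$, suppose the metric is sufficiently $C^2$-close to $\delta$ and $\Omega$ is sufficiently $L^1$-close to a half-space through $x$. Then $\partial\Omega\cap B_{1/2}(x)$ is a smooth graph with small $C^{2,1/2}$ norm.
\end{itemize}

Let $-\mathcal Mu$ be the $\hat g$-mean curvature of the graph of $u$ for the upward normal. Then
\[
\mathcal Mu=a^{ij}u_{ij}+b .
\]
Here $a^{ij}$ is a smooth function of $(h,Du)$, equal to $\delta^{ij}$ at $(0,0)$. The term $b$ is linear in $\partial h$, with coefficients smooth in $(h,Du)$. Both $h$ and $\partial h$ are evaluated at $(y,u(y))$.

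\subsection{Two preliminary lemmas}

Let $\lambda\ge1$ and $\varrho=\lambda+|y|$. For $\gamma\in(2-n,1)$ put
\[
|f|_{\gamma-2}=\sup_y\varrho^{2-\gamma}\Big(\varrho^{-n}\!\int_{D_{\varrho/2}(y)}|f|^{2n}\Big)^{\frac1{2n}},\qquad
\|w\|_\gamma=\sup\varrho^{1-\gamma}|Dw|+|D^2w|_{\gamma-2},
\]
and define $|f|_\mu$ by the same formula for any real $\mu$. Let $X_\gamma$ be the space of $w$ with $\|w\|_\gamma<\infty$, normalized by $w(0)=0$ if $\gamma\ge0$ and by $w(\infty)=0$ if $\gamma<0$. For $\gamma\ne0$, integration along rays gives $|w|\le C_\gamma\varrho^\gamma\|w\|_\gamma$.

\begin{lemma}\label{lem:lin}
The Laplacian is an isomorphism from $X_\gamma$ onto $\{f:|f|_{\gamma-2}<\infty\}$. The norm of its inverse depends only on $n$ and $\gamma$.
\end{lemma}

\begin{proof}
By scaling, assume $\lambda=1$. Injectivity is Liouville's theorem. Let $G$ be the Newton kernel and set $w(y)=\int(G(y-y')-G(y'))f(y')\,dy'$. Then $|Dw(y)|\le C\int|y-y'|^{1-n}|f(y')|\,dy'$.

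Split this integral into $D_{\varrho/2}(y)$, the rest of $D_{2\varrho}$, and the exterior of $D_{2\varrho}$. Each part is at most $C\varrho^{\gamma-1}|f|_{\gamma-2}$, by H\"older's inequality, by $\gamma>2-n$, and by $\gamma<1$, respectively. The interior $W^{2,2n}$ estimate then bounds $D^2w$. If $\gamma<0$, then $w$ has a limit at infinity, which we subtract.
\end{proof}

The next lemma is needed only when there is no decay rate.

\begin{lemma}\label{lem:rot}
Let $\tau=0$. There is a smooth $Q:[0,\infty)\to SO(n+1)$, equal to the identity on $[0,1]$, with the following properties. For $\Psi(x)=Q(|x|)x$, the metric $\Psi^*\hat g$ satisfies the bounds in \eqref{eq:small} with $C\eps$ in place of $\eps$. It has an entire minimal graph $u_*$ with
\[
|u_*|+\ay|Du_*|+\ay^2|D^2u_*|\le C\eps\ay .
\]
\end{lemma}

\begin{proof}
Let $\|\cdot\|_{j,y}$ be the scale-invariant $C^{j,1/2}$ norm on $D_{\ay/2}(y)$. For a constant $K$ chosen below, consider
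\[
\mathcal K=\{f:\|f\|_{0,y}\le K\eps\ay^{-1}\text{ for all }y\}.
\]
This set is convex and compact in $C^0_{\rm loc}(\R^n)$. Use a fixed dyadic partition of unity to write $f\in\mathcal K$ as $\sum_{k\ge0}f_k$, with $f_k$ supported where $\ay\simeq2^k$. Put $w_k=G*f_k$ and $\ell_k=Dw_k(0)$, so that $|\ell_k|\le CK\eps$. Define
\[
v=\sum_k\Big(w_k-w_k(0)-\big(1-\chi(2^{-k}|y|)\big)\ell_k\cdot y\Big),\qquad p=\sum_k\chi(2^{-k}|y|)\,\ell_k\cdot y .
\]
By Schauder estimates and Taylor's formula, the $k$-th term of $v$ has $\|\cdot\|_{2,y}$-norm at most $CK\eps\min\{2^k,2^{-k}\ay^2\}$. Hence $\|v\|_{2,y}\le CK\eps\ay$. Also $\Delta(v-p)=f$.

Let $\Xi_k$ be the skew map $(y,z)\mapsto(z\ell_k,-\ell_k\cdot y)$, and set
\[
Q(r)=e^{\chi(r)\Xi_0}\,e^{\chi(r/2)\Xi_1}\,e^{\chi(r/4)\Xi_2}\cdots .
\]
On each dyadic annulus only a bounded number of factors vary. Those to their left form a constant rotation, and those to their right are the identity. Thus $|Q^{(j)}(r)|\le C_jK\eps r^{-j}$ for $j\ge1$, which gives the bounds for $\Psi^*\hat g$.

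On such an annulus, up to the constant rotation, $\Psi(x)$ equals $x+\sum\chi(2^{-k}|x|)\Xi_kx$, summed over the varying factors. The error is $O(K^2\eps^2)$ in scale-invariant norms. So, to first order, $\Psi$ takes the graph of $v$ to the graph of $v-p$ plus a linear function. The mean curvature operator of $\Psi^*\hat g$ therefore satisfies
\[
\mathcal M_{\Psi^*\hat g}\,v=\Delta(v-p)+\mathcal R(f)=f+\mathcal R(f),\qquad \|\mathcal R(f)\|_{0,y}\le C(\eps+K^2\eps^2)\ay^{-1}.
\]
The term $C\eps$ accounts for $h$, and $C$ is independent of $K$ while $K\eps$ is small.

For $K=2C$ and small $\eps$, the map $-\mathcal R$ sends $\mathcal K$ to itself. It is continuous, because $v\in C^2_{\rm loc}$ and each $\ell_k$ depend continuously on $f$. The Schauder--Tychonoff theorem gives a fixed point, and the corresponding $v$ is $u_*$.
\end{proof}

When $\tau=0$ we work in this chart from now on, and rename $C\eps$ as $\eps$.

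\subsection{The minimal foliation of the filled-in end}

Put $\tau_0=\min\{\tau,\frac12\}$.

\begin{proposition}\label{prop:fol}
There are smooth solutions $u_t$ of $\mathcal Mu_t=0$ on $\R^n$, $t\in\R$, that satisfy \eqref{eq:decay} with $C\eps$ in place of $C$. Both $u_t$ and $Du_t$ are $C^1$ in $(y,t)$. The function $J=\partial_tu_t$ is positive, and
\begin{equation}\label{eq:J}
|\log J(0)|\le C\eps,\qquad|D\log J|\le C\eps\varrho^{-1-\tau_0}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: existence.} Fix $t$ and let $\lambda=1+|t|$. Choose
\[
\begin{array}{llll}
\bar u=t,&\gamma=1-\tau,&\Lambda=1&\text{if }\tau>0,\\
\bar u=t+\chi(|y|/\lambda)u_*,&\gamma=\frac12,&\Lambda=\lambda^{1/2}&\text{if }\tau=0.
\end{array}
\]
In both cases $\Lambda\varrho^\gamma\le\varrho^{1-\tau}$ and
\[
|\mathcal M\bar u|\le C\eps\Lambda\varrho^{\gamma-2}.
\]
For $\tau>0$ this is immediate from \eqref{eq:small}. For $\tau=0$ we even have $|\mathcal M\bar u|\le C\eps\lambda\varrho^{-2}$. This is clear on $D_{2\lambda}$. Outside $D_{2\lambda}$ it follows by applying the mean value theorem to $\mathcal M(u_*+t)-\mathcal Mu_*$.

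Let $u,u'$ lie in $\bar u+\{\|w\|_\gamma\le K\eps\Lambda\}$, with $K\ge1$ and $K\eps$ small. Then $\ax\simeq\varrho$ on and between their graphs. The mean value theorem gives $\mathcal Mu-\mathcal Mu'=L(u-u')$, where
\begin{equation}\label{eq:L}
L=(\delta^{ij}+\alpha^{ij})\partial_{ij}+\beta^i\partial_i+\zeta,\qquad
\sup\varrho^\tau|\alpha|+|\beta|_{-1-\tau}+|\zeta|_{-2-\tau}\le CK\eps .
\end{equation}
Consequently, for $\gamma'\ne0$,
\begin{equation}\label{eq:pert}
|(L-\Delta)w|_{\gamma'-2}\le C_{\gamma'}K\eps\|w\|_{\gamma'}.
\end{equation}
By Lemma \ref{lem:lin}, for a suitable $K$ and small $\eps$, the map $w\mapsto w-\Delta^{-1}\mathcal M(\bar u+w)$ is a contraction of the ball $\{\|w\|_\gamma\le K\eps\Lambda\}$. Its fixed point gives $u_t=\bar u+w$. This function is smooth by elliptic regularity. Morrey's inequality and Schauder estimates on the balls $D_{\varrho/2}(y)$ give \eqref{eq:decay}, together with local $C^{2,1/2}$ bounds.

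\textbf{Step 2: dependence on $t$.} Let $0<|t'-t|\le1$. Then $L(u_{t'}-u_t)=0$ for an operator as in \eqref{eq:L}. A function $e^\phi$ solves $Le^\phi=0$ exactly when
\[
\Delta\phi=-\alpha^{ij}\phi_{ij}-(\delta^{ij}+\alpha^{ij})\phi_i\phi_j-\beta^i\phi_i-\zeta .
\]
By Lemma \ref{lem:lin} and the contraction principle, this equation has a solution with $\|\phi\|_{-\tau_0}\le C\eps$. Put $J_{t,t'}=e^{\phi-\phi(0)}$ if $\tau<1$, and $J_{t,t'}=e^\phi$ if $\tau>1$. This function satisfies \eqref{eq:J}.

Let $\gamma'=\max\{\gamma,-\frac12\}$. Both $J_{t,t'}-1$ and $u_{t'}-u_t-(t'-t)$ lie in $X_{\gamma'}$. By \eqref{eq:pert}, $L$ is injective on $X_{\gamma'}$. Hence
\[
u_{t'}-u_t=(t'-t)J_{t,t'} .
\]
In particular $u_{t'}\to u_t$ in $C^2_{\rm loc}$ as $t'\to t$, so the coefficients of $L$ converge locally to those of the linearization $L_t$ of $\mathcal M$ at $u_t$. Along subsequences, $J_{t,t'}$ converges in $C^1_{\rm loc}$ and weakly in $W^{2,2n}_{\rm loc}$ to a solution of $L_tJ=0$ with $J-1\in X_{\gamma'}$. Such a solution is unique, again by \eqref{eq:pert}. So $\partial_tu_t$ exists in $C^1_{\rm loc}$. The same compactness and uniqueness show that it is continuous in $t$.
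\end{proof}

For small $\eps$, \eqref{eq:J} gives
\begin{equation}\label{eq:J2}
C^{-1}\ay^{-1/20}\le J\le C\ay^{1/20},
\end{equation}
and $J\simeq1$ if $\tau>0$. So the graphs $\Gamma_t$ form a $C^1$ foliation of $\R^{n+1}$. This proves part (1) of the theorem.

Define $F(x)=t$ for $x\in\Gamma_t$. Let $N$ and $X$ be the upward unit normals of the leaves for $\delta$ and $\hat g$. Since the leaves are minimal, the $C^1$ field $Y=(\det\hat g)^{1/2}X$ has zero Euclidean divergence. Put
\[
\Phi(x,\xi)=\mathcal A(x,\xi)-Y(x)\cdot\xi .
\]
If $\hat\xi$ is the $\hat g$-unit normal corresponding to $\xi$, then $\Phi=\frac12\mathcal A\,|\hat\xi-X|_{\hat g}^2$. Hence
\begin{equation}\label{eq:Phi}
\Phi(x,\xi)\simeq|\xi-N(x)|^2\qquad\text{for }|\xi|=1.
\end{equation}

\subsection{Height estimates for minimizers}

\begin{lemma}\label{lem:hardy}
Let $A\subset\{F>s\}$ be a bounded set of finite perimeter, and put $\mathcal D(A)=\hat P(A;\{F>s\})-\hat P(A;\Gamma_s)$. Then $\mathcal D(A)\ge0$ and
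\[
\int_A\ay^{\frac15-n}\,dx\le C\big(\mathcal D(A)^{1/2}+\mathcal D(A)\big).
\]
The analogous statement holds for sets below $\Gamma_s$.
\end{lemma}

\begin{proof}
By the divergence theorem, $\mathcal D=\mathcal D(A)$ is the integral of $\Phi$ over $\partial^*A\cap\{F>s\}$. Pass to the coordinates $(y,F)$. Let $(\nu_y,\nu_F)$ and $\mu$ be the Euclidean normal and area measure of this part of $\partial^*A$ in the new coordinates. The area vector in the old coordinates is $(J\nu_y-\nu_FDu,\nu_F)\,d\mu$. So \eqref{eq:Phi} gives
\[
\mathcal D\simeq\int\Big(\sqrt{J^2|\nu_y|^2+\nu_F^2}-\nu_F\Big)d\mu\ge c\int\min\{1,J^2\}(1-\nu_F)\,d\mu\ge c\int\ay^{-\frac1{10}}(1-\nu_F)\,d\mu .
\]
The horizontal field $\ay^{\frac14-n}y$ has divergence at least $\frac14\ay^{\frac14-n}$. Since $|\nu_y|^2\le2(1-\nu_F)$,
\[
\frac14\int_A\ay^{\frac14-n}\,dy\,dF\le\int\ay^{\frac54-n}|\nu_y|\,d\mu\le C\mathcal D^{1/2}\Big(\int f\,d\mu\Big)^{1/2},\qquad f=\ay^{\frac{13}5-2n}.
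\]
Because $n\ge3$, the function $f$ is integrable on $\R^n$ and $f\le\ay^{-1/10}$. The divergence theorem for the vertical field $f\partial_F$ gives $\int f\nu_F\,d\mu\le\int_{\R^n}f\,dy$. Therefore
\[
\int f\,d\mu=\int f\nu_F\,d\mu+\int f(1-\nu_F)\,d\mu\le C+C\mathcal D .
\]
Finally $dx=J\,dy\,dF$, and \eqref{eq:J2} finishes the proof.
\end{proof}

Let $\mathcal O=\{|x|>1\}\subset M$. Define $\Omega_t^0=\mathcal O\cap\{F<t\}$ for $t\le0$, and $\Omega^0_t=(\mathcal O\cap\{F<t\})\cup(M\setminus\mathcal O)$ for $t>0$.

\begin{lemma}\label{lem:height}
There are constants $r_1,T_1$ with the following property. Let $\Omega\subset M$ satisfy one of these conditions:
\begin{enumerate}
\item[(i)] $\partial\Omega$ is an area-minimizing boundary asymptotic to $\Gamma_t$;
\item[(ii)] $\Omega$ minimizes perimeter among the sets that agree with $\Omega_t^0$ outside a relatively compact open set $U\supset\{1\le|x|\le3r_1\}$.
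\end{enumerate}
Then
\begin{equation}\label{eq:L1}
\int_{\mathcal O\cap(\Omega\triangle\{F<t\})}\ay^{\frac15-n}\,dx\le C.
\end{equation}
If $|t|\ge T_1$, then $\Omega$ agrees with $\{F<t\}$ in $\{|x|>r_1\}$.
\end{lemma}

\begin{proof}
For $s>t$ and $r\ge1$, let $A=\Omega\cap\{F>s\}\cap\{|x|>r\}$. In both cases $A$ is bounded and $\Omega\setminus A$ is a competitor. Hence
\[
\hat P(A;\{F>s,\ |x|>r\})\le\hat P(A;\Gamma_s)+\hat P(A;\partial B_r),
\]
which gives
\begin{equation}\label{eq:def}
\mathcal D(A)\le2\hat P(A;\partial B_r).
\end{equation}
The same holds for the part of the complement of $\Omega$ below $\Gamma_s$, when $s<t$. Take $r=1$, apply Lemma \ref{lem:hardy}, and let $s\to t$. This proves \eqref{eq:L1}.

Let $x=(y,z)\in\partial\Omega$ with $|x|\ge2$, and suppose that $\Omega$ minimizes in $B_{|x|/4}(x)$. Put $d=\frac14\min\{|z-u_t(y)|,|x|\}$. The ball $B_d(x)$ lies on one side of $\Gamma_t$. So (D) and \eqref{eq:L1} give $d^{n+1}\le C|x|^n$. For a large constant $r_1$, we conclude that
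\begin{equation}\label{eq:sub}
|z-u_t(y)|\le C|x|^{n/(n+1)}\qquad\text{if }|x|\ge r_1 .
\end{equation}

For $|t|\ge T_1$ with $T_1$ large, it follows that neither $\partial\Omega$ nor $\Gamma_t$ meets the annulus $\{r_1\le|x|\le2r_1\}$. If $r_1$ was chosen large enough, \eqref{eq:L1} then forces $\Omega$ to agree with $\{F<t\}$ on this annulus. For $r=\frac32r_1$, the right side of \eqref{eq:def} now vanishes, for the sets above and below $\Gamma_t$ alike. By Lemma \ref{lem:hardy} these sets are null.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:fol}]
Minimizers as in Lemma \ref{lem:height}(ii) exist by the direct method. If $|t|\ge T_1$, their boundaries contain $\Gamma_t=\partial\Omega_t^0$. So $\Omega_t^0$ is itself a minimizer, for every large $U$. Together with case (i) of the lemma, this proves (3), and it proves (2) for $|t|\ge T_1$.

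Now let $|t|\le T_1$, and let $U$ exhaust $M$. Comparison with small balls gives local perimeter bounds. So a subsequence of the minimizers converges in $L^1_{\rm loc}(M)$ to a perimeter minimizing set, which satisfies \eqref{eq:L1}. It remains to study an arbitrary minimizing set $\Omega$ satisfying \eqref{eq:L1}. By Lemma \ref{lem:height}, this covers all the boundaries in (2).

Write $r=|y|$. By \eqref{eq:L1}, \eqref{eq:sub} and (R), outside a fixed ball $\partial\Omega$ is the graph of a smooth function $v$, with $|Dv|+r|D^2v|$ small. The difference $w=v-u_t$ solves a uniformly elliptic equation $Lw=0$ of the form \eqref{eq:L}, with $r|\beta|+r^2|\zeta|\le Cr^{-\tau}$. By \eqref{eq:L1}, the mean of $|w|$ on $D_{r/8}(y)$ is at most $Cr^{-1/5}$. The local maximum principle and the $W^{2,p}$ estimate \cite[Theorems 9.20 and 9.11]{GT} give
\[
|w|+r|Dw|\le Cr^{-1/5}.
\]
By \eqref{eq:J2}, $F\to t$ along the graph of $v$. Thus $\partial\Omega$ is asymptotic to $\Gamma_t$.

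Suppose $\tau>0$. We now have $|\alpha|+r|\beta|+r^2|\zeta|\le Cr^{-\tau_0}$. Consequently
\[
\psi_1=r^{2-n}-r^{2-n-\tau_0/2},\qquad\psi_2=1+r^{-\tau_0/2}
\]
are positive and satisfy $L\psi_i<0$ for $r\ge r_2$, where $r_2$ is a large constant. Choose a constant $K$ with $|w|\le K\psi_1$ on $\{r=r_2\}$. For $\eta>0$, the quotient $\pm w/(K\psi_1+\eta\psi_2)$ tends to zero at infinity and cannot have a positive interior maximum. Letting $\eta\to0$ gives $|w|\le Cr^{2-n}$.

In all cases we obtain $|v-t|\le Cr^{1-\tau}$. Schauder estimates for $\mathcal Mv=0$ give \eqref{eq:decay} for $v$. Finally choose $r_0$ large, and then $T\ge T_1$ so that $\Gamma_t\subset\{|x|>r_0\}$ for $|t|\ge T$.
\end{proof}

\section{Proof of Theorems \ref{thm:drift} and \ref{thm:sharp}}

Let $\theta=\tau+2-n\in(0,1]$ and $\sigma=\min\{\tau,\frac32\}$. Then $1<\sigma<n-1$. We keep the normalization \eqref{eq:small}, and use the foliation of Proposition \ref{prop:fol} with $\sigma$ in place of $\tau$. In this section $C_r=D_r\times\R\subset\R^{n+1}$.

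Let $\partial\Omega\setminus\partial C_R$ minimize area in $\mathcal F_{R,V}$, with $R$ large. Regard $\hat\Omega=\Omega\cap\{|x|>1\}$ as a subset of $C_R$. It locally minimizes $\hat P$ in $C_R\setminus\overline{B_1}$. If $\Omega'\subset C_R$ is a Caccioppoli set that agrees with $\{z<0\}$ for large $|z|$, then $\Omega'\setminus\overline{B_1}$ is a competitor for $\Omega$. Hence
\begin{equation}\label{eq:almost}
\hat P(\hat\Omega;C_R)\le\hat P(\Omega';C_R)+C .
\end{equation}

Let $\nu=(\nu_y,\nu_z)$ and $\mu$ be the Euclidean normal and area measure of $\partial^*\hat\Omega\cap C_R$. Put
\[
q=1-\nu_z=\tfrac12|\nu-e_z|^2,\qquad\mathcal E(r)=\int_{C_r}q\,d\mu,\qquad A_t=(\hat\Omega\triangle\{z<t\})\cap C_R .
\]
For $f\in C^1(\R^{n+1})$ and any $t$, the divergence theorem gives
\begin{equation}\label{eq:div}
\int f\nu_z\,d\mu=\int_{D_R}f(y,t)\,dy+\int_{C_R}(\mathbf 1_{\hat\Omega}-\mathbf 1_{\{z<t\}})\,\partial_zf\,dx .
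\end{equation}
In particular, for bounded Borel functions of $y$ alone,
\begin{equation}\label{eq:proj}
\int f\,d\mu=\int_{D_R}f\,dy+\int fq\,d\mu .
\end{equation}
For example, $\mu(C_r)=|D_r|+\mathcal E(r)$.

\subsection{Tilt and height estimates}

\begin{lemma}\label{lem:slice}
If $r\le R$ and $\mathcal E(r)\le\frac14|D_r|$, then there is $t_r\in\R$ such that
\[
r^{-1}|A_{t_r}\cap C_r|+\mathcal H^n\big(\partial^*(A_{t_r}\cap C_r)\cap\partial C_r\big)\le C\int_{C_r}|\nu_y|\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $\vartheta(z)$ be the fraction of $D_r\times\{z\}$ occupied by $\hat\Omega$. It goes from $1$ to $0$, and its essential variation is at most $\mu(C_r)/|D_r|\le\frac54$. So its total increase is at most $\frac18$. Hence there is $t_r$ such that, almost everywhere, $\vartheta\ge\frac38$ below $t_r$ and $\vartheta\le\frac12$ above $t_r$.

By the relative isoperimetric inequality in $D_r$, each horizontal slice of $A_{t_r}\cap C_r$ has measure at most $Cr$ times the relative perimeter of the slice of $\hat\Omega$. These perimeters integrate in $z$ to $\int_{C_r}|\nu_y|\,d\mu$. This bounds the first term. The second bound follows from the divergence theorem for the field $(y/r,0)$ on $A_{t_r}\cap C_r$.
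\end{proof}

\begin{proposition}\label{prop:tilt}
There is $t\in\R$ such that, for $1\le r\le R$,
\begin{equation}\label{eq:tilt}
\mu(C_r)\le Cr^n,\qquad\int_{C_r}|\nu-e_z|\,d\mu\le Cr^{n-1},\qquad|A_t\cap C_r|\le Cr^n\log(2r).
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta=\eps\ay^{-\sigma}$. Proposition \ref{prop:fol} and $J\simeq1$ give
\[
|Y-e_z|+|N-e_z|+\ay|\partial_yN|\le C\eta .
\]

\textbf{Step 1: $\mathcal E(R)\le CR^{n-2}$.} Comparison with a flat disc in \eqref{eq:almost} gives $\mu(C_R)\le(1+C\eps)|D_R|+C$. So Lemma \ref{lem:slice} applies with $r=R$.

Now take $\Omega'=C_R\cap\{z<t_R\}$ in \eqref{eq:almost}, and write $\mathcal A=\Phi+Y\cdot\nu$. The fluxes of $Y$ through the two boundaries differ by a flux through $\partial C_R$, where the horizontal part of $Y$ is $O(R^{-1})$. Thus, by Lemma \ref{lem:slice} and \eqref{eq:Phi},
\[
\int\Phi\,d\mu\le\int_{D_R}\Phi((y,t_R),e_z)\,dy+\frac CR\int|\nu_y|\,d\mu+C\le CR^{n-2}+CR^{\frac n2-1}\mathcal E(R)^{1/2}.
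\]
Also $q\le C\Phi+C\eps^2\ay^{-2}$, and $\int\ay^{-2}d\mu\le CR^{n-2}+\mathcal E(R)$ by \eqref{eq:proj}. The claim follows for small $\eps$.

\textbf{Step 2: $\mathcal E(r)\le Cr^{n-2}$ for $1\le r\le R$.} Let $W$ be a vector field compactly supported in $C_R\setminus\overline{B_1}$. The first variation of area along $W$ vanishes. So does that of $\int Y\cdot\nu\,d\mu$, since $\dv Y=0$. Therefore
\begin{equation}\label{eq:var}
\int\Big(\partial_x\Phi\cdot W+\Phi\dv W-\partial_\xi\Phi\cdot(DW)^{T}\nu\Big)d\mu=0 .
\end{equation}
Fix a smooth nonincreasing function $\phi\ge0$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Let
\[
\phi_r=\phi(|y|/r),\qquad\omega=r\partial_r\phi_r\ge0,\qquad W=\phi_r\,(y,0).
\]
We may cut $W$ off for large $|z|$, because $\mu$ has bounded support. We also cut it off inside $B_2$. Taking $\Omega'=\hat\Omega\setminus B_2$ in \eqref{eq:almost} shows that $\mu(B_2)\le C$. So \eqref{eq:var} holds for $W$ itself up to an error $O(1)$.

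Write $\Phi=\Phi_0+\Phi_1$ with $\Phi_0=|\xi|-\xi_z$. For unit $\xi$, the function $\Phi$ is a smooth function of $(\hat g,N,\xi)$ that vanishes to second order at $\xi=N$. It equals $\Phi_0$ when $(\hat g,N)=(\delta,e_z)$. Hence
\[
|\Phi_1|+\ay|\partial_y\Phi_1|\le C\eta(|\nu-e_z|+\eta),\qquad|\partial_\xi\Phi_1|\le C\eta .
\]
Since $|(DW)^T\nu|\le C|\nu_y|$, the contribution of $\Phi_1$ to the integrand in \eqref{eq:var} is at most $C\eta(|\nu-e_z|+\eta)$. The contribution of $\Phi_0$ is
\[
q(n\phi_r-\omega)-\phi_r|\nu_y|^2+\omega\Big(\nu_y\cdot\frac y{|y|}\Big)^2\ \ge\ (n-2)\phi_rq-\omega q ,
\]
because $|\nu_y|^2\le2q$. With $I(r)=\int\phi_rq\,d\mu$, we obtain
\[
(n-2)I(r)-rI'(r)\le C+C\int_{C_r}\eta(|\nu-e_z|+\eta)\,d\mu .
\]

Let $S=\sup_{1\le r\le R}r^{2-n}\mathcal E(r)$, which is finite. Use $|\nu-e_z|\le\ay q+\ay^{-1}$, then \eqref{eq:proj}, and sum over dyadic annuli. This bounds the last integral by
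\[
C\eps\int_{D_r}\ay^{-1-\sigma}dy+C\eps\int_{C_r}\ay^{1-\sigma}q\,d\mu\le C\eps(1+S)r^{n-1-\sigma}.
\]
Therefore
\[
-\big(r^{2-n}I\big)'\le Cr^{1-n}+C\eps(1+S)r^{-\sigma}.
\]
The right side is integrable on $[1,\infty)$, since $n\ge3$ and $\sigma>1$. Integrate from $r$ to $R$, and use Step 1 and $\mathcal E(r/2)\le I(r)\le\mathcal E(r)$. This gives $S\le C+C\eps S$, so $S\le C$.

\textbf{Step 3: conclusion.} The first two bounds in \eqref{eq:tilt} follow from Step 2 and the Cauchy--Schwarz inequality. Lemma \ref{lem:slice} now applies for all $r\in[r_*,R]$, where $r_*$ is a constant, and it gives $|A_{t_r}\cap C_r|\le Cr^n$. Hence $|t_r-t_{r'}|\le C$ whenever $r\le r'\le2r$. The third bound follows with $t=t_{r_*}$.
\end{proof}

\subsection{Comparison with vertical translates}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
Let $t$ be as in Proposition \ref{prop:tilt}. For $s\ge1$, write
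\[
\delta_s^2f(x)=f(x+se_z)+f(x-se_z)-2f(x).
\]
Apply \eqref{eq:almost} to $\hat\Omega+se_z$ and to $\hat\Omega-se_z$, and add the results:
\begin{equation}\label{eq:second}
\int\delta^2_s\mathcal A(x,\nu)\,d\mu\ge-C .
\end{equation}

Below, the indices $i,j$ run over the $y$-directions, and $a,b$ over all directions. For unit $\nu$ we have $\mathcal A=1+\frac12(\tr h-h(\nu,\nu))+O(|h|^2)$. With $\psi=\frac12h_{ii}$, we can therefore write
\[
\mathcal A=1+\psi\nu_z+\mathcal R,\qquad|\partial_z^k\mathcal R|\le C\ay^{-\tau-k}\big(|\nu-e_z|+\ay^{-1}\big)\quad(k=0,2).
\]
It follows that
\[
|\delta_s^2\mathcal R|\le C\min\{\ay,s\}\ay^{-1-\tau}\big(|\nu-e_z|+\ay^{-1}\big),\qquad
|\partial_z\delta^2_s\psi|\le C\min\{\ay,s\}\ay^{-2-\tau}.
\]
Sum over dyadic annuli, using \eqref{eq:tilt} and $\min\{r,s\}\le s^{1-\theta/2}r^{\theta/2}$:
\[
\int|\delta_s^2\mathcal R|\,d\mu+\int_{A_t}|\partial_z\delta_s^2\psi|\,dx\le C\sum_{r=1,2,4,\dots}\min\{r,s\}\,r^{-\theta}\log(2r)\le Cs^{1-\theta/2}.
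\]
By \eqref{eq:div} with $f=\delta_s^2\psi$, inequality \eqref{eq:second} becomes
\begin{equation}\label{eq:main}
-Cs^{1-\theta/2}\le\int_{D_R}\delta_s^2\psi(y,t)\,dy=\int_{C_R}(s-|z-t|)_+\,\partial_z^2\psi\,dx .
\end{equation}

The linearized scalar curvature is
\[
\mathcal L=\partial_a\partial_bh_{ab}-\Delta\tr h=-2\partial_z^2\psi+\partial_i\Theta_i,\qquad
\Theta_i=\partial_jh_{ij}+2\partial_zh_{iz}-\partial_i\tr h .
\]
We have $\mathcal L=R_{\hat g}+O(\ax^{-2-2\tau})$ and $2+2\tau>n+1$. So $\mathcal L\in L^1(\R^{n+1})$, and the divergence theorem gives
\[
\int_{\R^{n+1}}\mathcal L\,dx=2n|S^n|m=:\kappa>0 .
\]
On $\partial C_R$ we have $|\Theta|\le CR^{-1-\tau}$. Integrating $\partial_i\Theta_i$ over horizontal discs, we obtain from \eqref{eq:main} that
\begin{equation}\label{eq:key}
\int_{C_R}(s-|z-t|)_+\,\mathcal L\,dx\le C_1s^2R^{-\theta}+Cs^{1-\theta/2}.
\end{equation}

Choose $s=\kappa R^\theta/(4C_1)$, and suppose that $|t|\le s/2$. Then
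\[
\big|(s-|z-t|)_+-(s-|t|)\big|\le\min\{|z|,s\}.
\]
So the left side of \eqref{eq:key} is at least
\[
\frac{\kappa s}2-s\int_{\R^{n+1}\setminus C_R}|\mathcal L|-\int_{\R^{n+1}}\min\{|z|,s\}\,|\mathcal L|=\frac{\kappa s}2-o(s)
\]
as $R\to\infty$, by dominated convergence. The right side is $\kappa s/4+o(s)$. This is impossible for $R\ge R_0$, where $R_0$ depends only on the end. Thus
\[
|t|>\frac{\kappa}{8C_1}R^\theta .
\]

Let $x\in\Sigma$ with $4\le|x|\le\frac12\min\{|t|,R\}$. The ball $B_{|x|/2}(x)$ lies in $C_R\setminus\overline{B_1}$ and on one side of $\{z=t\}$. By (D) and \eqref{eq:tilt},
\[
|x|^{n+1}\le C|x|^n\log(3|x|).
\]
Hence $|x|<r_0$ for a constant $r_0$. Since $\theta\le1$, this proves \eqref{eq:drift}.

The annulus in \eqref{eq:drift} is either disjoint from $\Omega$ or contained in $\Omega$. In the first case, remove from $\Omega$ everything on the inner side of the annulus. In the second case, if $V=M\setminus E$, add the whole inner side to $\Omega$. Either operation produces a competitor with no boundary on the inner side. So $\Sigma$ has none, which proves the last assertion.
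\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $x$ be isotropic coordinates, so that $g=\varphi^{4/(n-1)}\delta$ with $\varphi=1+\frac m2|x|^{1-n}$. Write $r=|y|$. We use charts of the form
\[
\hat x=\big((1+b(x))y,\,z\big),\qquad\partial^kb=O(|x|^{-\tau-k})\ \text{ for all }k.
\]
These are AF of order $\tau$ near infinity. The wall of the cylinder of radius $R$ in such a chart is $\{r(1+b)=R\}$.

\textbf{Step 1: barriers.} Let $K=2^{n+3}m$. For $t\ge T$, with $T$ large, put
\[
v_t(y)=t+K\int_r^\infty s(t+s)^{-n}\,ds .
\]
Then $t\le v_t\le t+1$ and $\partial_tv_t\ge\frac12$. Moreover
\[
Dv_t=-K(t+r)^{-n}y,\qquad-\Delta v_t=nKt(t+r)^{-n-1}.
\]
Let $\nu$ be the upward Euclidean normal of the graph of $v_t$. On this graph, $x\cdot\nu\le2t$ and $\frac12(t+r)\le|x|\le2(t+r)$. Its $g$-mean curvature is a positive multiple of
\[
-\dv\frac{Dv_t}{\sqrt{1+|Dv_t|^2}}-\frac{nm\,x\cdot\nu}{\varphi|x|^{n+1}}\ \ge\ \frac{nKt}{2(t+r)^{n+1}}-\frac{CK^3}{(t+r)^{3n-2}}>0 .
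\]
So the upward $g$-unit normal $X$ of these graphs is a $C^1$ field with $\dv_gX>0$.

On the wall, for large $R$,
\[
(-Dv_t,1)\cdot\nabla\big(r(1+b)\big)\le r\big(\partial_zb+C_*|x|^{-n}\big),\qquad C_*=2^{n+1}K .
\]
Suppose that $a_\pm\ge T$ and that, on the wall,
\begin{equation}\label{eq:wall}
\partial_zb\le-C_*|x|^{-n}\ \text{ for }z\ge a_+,\qquad\partial_zb\ge C_*|x|^{-n}\ \text{ for }z\le-a_- .
\end{equation}
Then $X$ has nonpositive outward flux through the wall above the graph of $v_{a_+}$.

Let $\Omega$ be a competitor, and apply the divergence theorem to the part of $\Omega$ above this graph. It shows that removing this part strictly decreases the area, unless the part is null. By symmetry, the same is true of filling in the region below the graph of $-v_{a_-}$. So a minimizing sequence can be chosen with boundaries in a fixed compact set. Hence minimizers exist, and each of them satisfies
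\[
-a_--1\le z\le a_++1\qquad\text{on }\Sigma\cap E .
\]

\textbf{Step 2: proof of (1).} Let $b=2C_*\tau^{-1}|x|^{-\tau}$ and $\theta=\tau+2-n\le1$. Then $\partial_zb=-2C_*z|x|^{-\tau-2}$. So the inequalities in \eqref{eq:wall} hold wherever $2|z|\ge|x|^\theta$.

If $\theta\le0$, this is true for $|z|\ge T$. If $\theta>0$, then $|x|^\theta\le R^\theta+|z|$ on the wall when $|z|\ge1$. So we may take $a_\pm=\max\{T,R^\theta\}$ in both cases.

\textbf{Step 3: proof of (2).} Let $b=|x|^{-\tau}e^{z/|x|}$. Then
\[
\partial_zb=\frac b{|x|}\Big(\frac{r^2}{|x|^2}-\frac{\tau z}{|x|}\Big).
\]
Since $\tau>1$, the bracket is at least $1$ for $z\le0$, and at most $-\frac12$ for $z\ge2r$. Since $\tau<n-1$, condition \eqref{eq:wall} holds for large $R$ with $a_-=T$ and $a_+=2R$.

So minimizers exist, and $\Omega$ contains the part of the cylinder below $z=-T-1$. For large $R$ this part meets the annulus in \eqref{eq:drift}. By Theorem \ref{thm:drift}, $\Omega$ then contains the whole annulus. But $\Omega\setminus E\subset V$ is bounded. Hence the part of $\Sigma$ on the inner side of the annulus separates the two ends.

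The radial divergence-free field of unit length on the horizon has length less than $1$ elsewhere. So the horizon is the unique least-area boundary separating the two ends. Once $V$ contains the region between the horizon and $E$, minimality forces the inner part of $\Sigma$ to be the horizon.
\end{proof}

\end{document}
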